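\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TK}{TK_{\aleph_0}}
\newcommand{\dcl}[1]{\lceil #1\rceil}
\newcommand{\ucl}[1]{\lfloor #1\rfloor}

\title{Diestel's criterion for normal spanning trees,\\ one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theorem of Diestel says that a connected graph has a normal spanning tree
unless it contains a subdivision of a $K_{\aleph_0}$ whose edges all have
multiplicity~$\aleph_1$. We simplify Pitz's short proof of this theorem. The
usual construction for countable graphs, which attaches a single path to reach
a given vertex, turns out to suffice when it is run in all remaining components
at once. The proof uses no previous results.
\end{abstract}

\section*{Introduction}

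The vertices of a tree $T$ with root $r$ are ordered by letting $s\le t$ if $s$
lies on the $r$--$t$ path in~$T$. If $T$ is a spanning tree of a graph~$G$, it
is called \emph{normal} if any two vertices adjacent in $G$ are comparable in
this order. Jung~\cite{Jung} showed that every countable connected graph has
such a tree. An uncountable complete graph has none, since chains in $T$ are
countable.

Among the known descriptions of the graphs with a normal spanning tree are the
following two.

\begin{theorem}\label{known}
For a connected graph $G$, each of the following implies the others:
\begin{enumerate}
\item[\rm(i)] $G$ has a normal spanning tree;
\item[\rm(ii)] $V(G)$ is covered by countably many sets each of which can be
  finitely separated from every ray {\rm(Jung~\cite{Jung});}
\item[\rm(iii)] every minor of $G$ has countable colouring number
  {\rm(Pitz~\cite{PitzHalin}).}
\end{enumerate}
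\end{theorem}

\noindent
In applications it is often more convenient to use a sufficient condition due
to Diestel~\cite{Diestel}, which excludes just one type of subgraph. The aim of
this note is to prove Diestel's criterion directly from the definitions, with
little more effort than the countable case requires. In particular, we shall
not use Theorem~\ref{known}.

\section{The result}

Take a $K_{\aleph_0}$ and give each of its edges multiplicity~$\aleph_1$. A
simple graph obtained from this multigraph by subdividing edges is a
\emph{fat~$\TK$}. Halin~\cite{Halin78} found normal spanning trees in all
connected graphs that have neither a fat $\TK$ nor a $K_{\aleph_0}$ as a
subgraph. Diestel~\cite{Diestel} removed the second assumption:

\begin{theorem}\label{main}
If $G$ is a connected graph and no subgraph of $G$ is a fat~$\TK$, then $G$ has
a normal spanning tree.
\end{theorem}

The proof in \cite{Diestel} rests on an excluded minor characterization by
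Diestel and Leader~\cite{DL}, which Pitz~\cite{PitzObstruction} later showed to
be incorrect. Pitz repaired the proof in \cite[\S6]{PitzHalin}, and then gave
two short proofs in~\cite{PitzQuick}. The first of these is an induction on the
order of~$G$. The second, which develops the method of~\cite{PitzUnified}, is
the simplest earlier proof that we know, and it is our starting point.

That proof builds a sequence $T_0\subseteq T_1\subseteq\dots$ of rayless trees
that are normal in~$G$, in a sense adapted to non-spanning trees. It fixes an
enumerated maximal family of independent paths for every pair of vertices of
countable connectivity. For every component $D$ of $G-T_m$ and every such pair
of neighbours of~$D$, it selects the first path of the family that meets~$D$.
An extension lemma for normal trees then supplies a tree $T_{m+1}$ that covers
the vertices of all these paths in~$D$.

We keep Pitz's plan of growing the tree into all components simultaneously for
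$\omega$ rounds, and of then examining pairs of neighbours of a component that
is left over. But we need less to carry it out:
\begin{itemize}
\item In each round, a component receives just one path, ending at one
  prescribed vertex. So the extension lemma is not needed, and neither are
  raylessness or normality for non-spanning trees.
\item The prescribed vertex is read off from the number of the round. So there
  are no path families, no selection for each pair, and no argument that the
  selections make progress.
\item Connectivity between pairs of vertices plays no role in the construction
  of the tree. All it uses is the property $(*)$ below, which is in fact
  necessary as well as sufficient.
\end{itemize}

The way we attach a path is that of the standard proof of Jung's theorem for
countable graphs \cite[Theorem~8.2.4]{Book}, and the numbering of the rounds is
ordinary dovetailing. The recursion that yields a fat $\TK$ in
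Lemma~\ref{sets} is also well known; see Halin~\cite[(15)]{Halin67} and
\cite[Lemma~4]{Diestel}.

Our terminology is that of~\cite{Book}. Finite sets count as countable. The
\emph{neighbours} of a subgraph $C\subseteq G$ are the vertices outside $C$
that are adjacent to a vertex of~$C$; they form the set~$N(C)$. For a vertex
$t$ of a rooted tree we put $\dcl t=\{s\mid s\le t\}$ and
$\ucl t=\{s\mid s\ge t\}$. Note that $\dcl t$ is a finite chain.

\section{The proof}

We pass from the hypothesis of Theorem~\ref{main} to its conclusion by way of
the following property of a graph.
\[
\parbox{0.85\textwidth}{\itshape
There are countable vertex sets $S(u,v)$, one for each pair of distinct
vertices $u,v$, such that every connected subgraph $C$ with $N(C)$ infinite
meets $S(u,v)$ for some $u,v\in N(C)$.}
\tag{$*$}
\]

\begin{lemma}\label{sets}
Every graph without a fat $\TK$ satisfies~$(*)$.
\end{lemma}

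\begin{proof}
Call a pair $u,v$ \emph{thin} if some countable vertex set contains an inner
vertex of every $u$--$v$ path of length at least~$2$. Let $S(u,v)$ be such a
set if the pair is thin, and empty otherwise. Any two neighbours $u,v$ of a
connected subgraph $C$ are joined by a path of length at least~$2$ whose inner
vertices lie in~$C$, so if they form a thin pair then $C$ meets $S(u,v)$. It
therefore suffices to find a thin pair in every countably infinite vertex
set~$A$.

Suppose $A$ contains none. List the pairs from $A$ as
$(u_\alpha,v_\alpha)_{\alpha<\omega_1}$, each of them $\aleph_1$ times. As
these pairs are not thin, we can recursively choose $u_\alpha$--$v_\alpha$
paths $P_\alpha$ of length at least~$2$ with no inner vertex in the countable
set $A\cup\bigcup_{\beta<\alpha}V(P_\beta)$. Their union is a fat~$\TK$, a
contradiction.
\end{proof}

\begin{lemma}\label{tree}
Every connected graph $G$ satisfying $(*)$ has a normal spanning tree.
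\end{lemma}

\begin{proof}
For every finite set $X\subseteq V(G)$ fix a sequence $s_0(X),s_1(X),\dots$ of
vertices, not necessarily distinct, that includes all the elements of the sets
$S(u,v)$ with $u,v\in X$. Starting from a tree $T_0$ that consists of an
arbitrary root, we construct trees $T_0\subseteq T_1\subseteq\dots$ in $G$ such
that
\[
\text{\itshape $N(D)$ is a finite chain in $T_m$ for every component $D$ of
$G-T_m$.}
\tag{1}
\]

Given $T_m$, write $m+1=2^n(2k+1)$ with integers $n,k\ge0$. Then $n\le m$, so
each component $D$ of $G-T_m$ lies in a component $D'$ of $G-T_n$. Put
\[
x_D:=s_k(N(D'))
\]
if this vertex lies in~$D$; otherwise let $x_D$ be any vertex of~$D$. As $G$ is
connected, $N(D)$ is non-empty, so by~(1) it has a greatest element. Join this
to $x_D$ by a path whose other vertices lie in~$D$. Adding these paths
to~$T_m$, one for each~$D$, gives the tree~$T_{m+1}$.

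In $T_{m+1}$, the finite chain $\dcl{x_D}$ contains $N(D)$ and the path just
added for~$D$. It thus contains every vertex of $T_{m+1}$ that lies in $D$ or
has a neighbour in~$D$. This proves (1) for $m+1$, since every component of
$G-T_{m+1}$ lies in some~$D$. It also shows that every new vertex is comparable
with all its $G$-neighbours in~$T_{m+1}$. Hence the tree $T:=\bigcup_m T_m$ is
normal, provided that it spans~$G$.

Suppose that $G-T$ has a component~$C$, and let $D_m$ denote the component of
$G-T_m$ containing~$C$. If $N(C)$ is finite, it lies in some~$T_m$; but then
$C=D_m$, although $x_{D_m}\in T$. So $N(C)$ is infinite, and by $(*)$ there are
$u,v\in N(C)$ such that $C$ contains a vertex $x\in S(u,v)$. Choose $n$ with
$u,v\in T_n$. Then $u,v\in N(D_n)$, so $x=s_k(N(D_n))$ for some~$k$. For
$m=2^n(2k+1)-1$ we have $x\in C\subseteq D_m\subseteq D_n$, and therefore
$x=x_{D_m}\in T$. This contradicts $x\in C$.
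\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sets} the graph $G$ satisfies~$(*)$, so Lemma~\ref{tree} applies.
\end{proof}

We close by showing that the converse of Lemma~\ref{tree} holds too, so that
$(*)$ may be added to the list in Theorem~\ref{known}. Given a normal spanning
tree of~$G$, put $S(u,v):=\dcl u\cup\dcl v$. Let $C$ be a connected subgraph
with $N(C)$ infinite, and let $t$ be a minimal vertex of $C$ in the tree order.
By normality, every edge leaving $\ucl t$ ends strictly below~$t$, and hence
outside~$C$. So $V(C)\subseteq\ucl t$ and $N(C)\subseteq\ucl t\cup\dcl t$. As
$\dcl t$ is finite, $C$ has two neighbours $u,v$ above~$t$, and it meets
$S(u,v)$ in~$t$.

\end{document}
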